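\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs}
\usepackage[all]{xy}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\so}{\mathscr{O}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\proet}{\operatorname{pro\acute{e}t}}
\newcommand{\et}{\operatorname{\acute{e}t}}
\newcommand{\HT}{\operatorname{HT}}
\newcommand{\HTlog}{\operatorname{HTlog}}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\dLog}{\operatorname{dLog}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\dHT}{\partial_{\rm HT}}

\begin{document}
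\title[On the image of the Hodge-Tate logarithm]{On the image of the Hodge-Tate logarithm for Stein spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ertl, Gilles and Nizio{\l} determined the image of Heuer's Hodge-Tate logarithm on the cohomology of the principal units of a smooth Stein space. We give a short proof of their theorem. The main point is to identify the boundary map of the logarithm with the Bloch-Kato exponential. Both maps are additive and functorial, and every $i$-form on a connected smooth Stein space is a sum of pullbacks of one form on affine space. So it suffices to compare the two maps on this form, where a dilation shows that they differ by a scalar.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Fix a complete discretely valued field $K$ of characteristic $0$ whose residue field is perfect of characteristic $p>0$. Denote by $C$ the completion of an algebraic closure of $K$.

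For a smooth rigid analytic space $X$ over $C$, Heuer \cite{Heu} compared analytic line bundles with $v$-line bundles by means of the exact sequence
\[
0\to {\rm Pic}_{\rm an}(X)\to {\rm Pic}_v(X^{\diamond})\xrightarrow{\HTlog}\Omega^1(X)(-1).
\]
He found that on affine space the image of $\HTlog$ consists of the closed forms, and asked whether this persists for Stein spaces \cite[Th.\,6.1, Rem.\,6.10]{Heu}. Ertl, Gilles and Nizio{\l} showed that it does not. They computed, in every degree, the image of the restriction $\HTlog_U$ of this map to the sheaf $U$ of principal units.

\begin{theorem}{\rm (Ertl-Gilles-Nizio{\l}, \cite[Th.\,1.4]{EGN})}\label{main}
For every smooth Stein space $X$ over $C$ and every $i\geq 1$, the image of
\[
\HTlog_U: H^i_v(X^{\diamond},U)\to\Omega^i(X)(-i)
\]
is described by the exact sequence
\begin{equation}\label{seq}
0\to\Omega^i(X)^{d=0}(-i)\to\im(\HTlog_U)\xrightarrow{\Exp}\sI^i(X)\to 0.
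\end{equation}
Here $\sI^i(X):=\im(\Exp)\cap\im(\iota)$, and $\iota: H^{i+1}_{\proet}(X,\Z_p(1))\to H^{i+1}_{\proet}(X,\Q_p(1))$ is the natural map.
\end{theorem}

In this statement
\[
\Exp:(\Omega^i(X)/\Ker d)(-i)\hookrightarrow H^{i+1}_{\proet}(X,\Q_p(1))
\]
is the Bloch-Kato exponential of Colmez-Dospinescu-Nizio{\l} \cite{CDN}, \cite{CN2}, with its usual normalization (see Section~\ref{BK}).

The purpose of this paper is to give a simpler proof of Theorem~\ref{main}. A diagram chase describes $\im(\HTlog_U)$ in terms of a boundary map $\dHT$, built from the logarithm and the Hodge-Tate isomorphism. The real work is to identify $\dHT$ with $\Exp$. In \cite[Sec.\,3]{EGN} this is done by opening up both maps. The Hodge-Tate isomorphism is rewritten using the Faltings extension and the filtered Poincar\'e Lemma. The cohomology of $\mathbb{B}_{\rm dR}/\mathbb{B}^+_{\rm dR}$ is computed on dagger affinoids, each descended to a finite extension of $K$, and one passes to the limit in solid modules. Finally $\Exp$ is rebuilt, following Bosco \cite{Bos23}, from the cohomology of $\mathbb{B}_e$. Later work, such as \cite{BSSW} and \cite{GJ}, refers to \cite{EGN} for this comparison.

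\vskip.2cm
Our strategy is to use functoriality in place of these computations. On a connected smooth Stein space, every $i$-form is a finite sum of pullbacks of the form
\[
\eta=x_0\,dx_1\wedge\cdots\wedge dx_i\in\Omega^i(\Aff^{i+1}_C).
\]
Hence an additive functorial map on $i$-forms is determined by its value on $\eta$. The homogeneity of $\eta$ forces $\dHT(\eta)=\Exp(c\eta)$ for a constant $c$, and one symbol on a polydisc gives $c=\pm1$.

As in \cite{EGN}, we quote the theorem of Colmez-Dospinescu-Nizio{\l} that provides the injection $\Exp$; without it Theorem~\ref{main} cannot be stated. That theorem does not mention $U$, the logarithm or $\dHT$. We use only the three formal properties listed in Section~\ref{BK}, and none of the results of \cite{EGN}. In particular, the argument applies to the original map of \cite{CDN}, \cite{CN2}. The proof in \cite{EGN} concerns Bosco's variant, and leaves aside the question whether the two maps agree. They do, up to sign (Remark~\ref{bosco}).

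Several ideas here have predecessors. Heuer \cite[Cor.\,4.4]{Heu} used functoriality to show that exact $1$-forms lie in the image of $\HTlog$. The homogeneity argument is the classical one behind Palais's characterization of the exterior derivative \cite{Pal} (see \cite{NNT} for holomorphic forms). Comparing period maps through their formal properties is the method of \cite{Niz}. Formula \eqref{symbol} is modelled on Kurihara's exponential \cite{Kur}. The reduction to a boundary map follows \cite[Sec.\,6.2]{Heu} and \cite[Sec.\,4]{EGN}, and diagram \eqref{rows} appears in the latter.

\subsubsection*{Notation and conventions.}
Rigid analytic spaces are over $C$, and are taken to be separated, taut and countable at infinity. Coherent sheaves on a Stein space have no higher cohomology \cite{Kie}. We write $\so$ for the completed structure sheaf on $X_{\proet}$ or $X^{\diamond}_v$, and we set $U:=1+\mathfrak{m}_C\so^+$. A map and its Tate twists are denoted by the same symbol.

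\section{Preliminaries}
This section collects the results that we quote. Throughout, $X$ is smooth over $C$.

\subsection{Topologies and the logarithm}
By \cite[Lem.\,2.18]{Heu}, the sequence
\[
0\to\mu_{p^\infty}\to U\xrightarrow{\log}\so\to 0
\]
is exact on $X_{\proet}$ and on $X^{\diamond}_v$. The cohomology of each outer term is the same on the two sites (\cite[Cor.\,3.17, Lem.\,4.10]{Sch13a}, \cite[Prop.\,8.8, 14.7, 14.8]{Sch17}). By the five lemma, so is the cohomology of $U$. From now on $H^j(X,-)$ denotes pro-\'etale cohomology.

Put $\widetilde{U}:=\varprojlim_{u\mapsto u^p}U$. The projection to the first component gives a commutative diagram of sheaves of $\Z_p$-modules
\begin{equation}\label{rows}
\xymatrix@R=6mm{
0\ar[r] & \Z_p(1)\ar[r]\ar[d]^{\iota} & \widetilde{U}\ar[r]\ar@{=}[d] & U\ar[r]\ar[d]^{\log} & 0\\
0\ar[r] & \Q_p(1)\ar[r] & \widetilde{U}\ar[r] & \so\ar[r] & 0.}
\end{equation}
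The top row is exact because a principal unit acquires a compatible system of $p$-power roots on a pro-\'etale cover, and these roots are principal units. The kernel of $\widetilde{U}\to\so$ is therefore an extension of $\mu_{p^\infty}$ by $\Z_p(1)$. Since $p$ is invertible on it, it equals $\Z_p(1)[1/p]$, so the bottom row is exact too. We write $\delta$ and $\partial$ for the boundary maps of the top and the bottom row. They satisfy
\begin{equation}\label{boundary}
\partial\circ\log=\iota\circ\delta.
\end{equation}

In degree $0$, the map $\delta$ is the restriction of the Kummer map $\delta:\so(X)^{\times}\to H^1(X,\Z_p(1))$. For units $u_0,\dots,u_i$ on $X$, we define the symbol
\[
\{u_0,\dots,u_i\}:=\iota\big(\delta(u_0)\cup\cdots\cup\delta(u_i)\big)\in H^{i+1}(X,\Q_p(i+1)).
\]

\subsection{The Hodge-Tate logarithm}
Let $\mu:X_{\proet}\to X_{\et}$ be the projection.

\begin{proposition}{\rm (Scholze, \cite[Prop.\,3.23, Lem.\,3.24]{Sch13b})}\label{HT}
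There are $\so_X$-linear isomorphisms $\HT:{\rm R}^j\mu_*\so(j)\xrightarrow{\sim}\Omega^j_X$, for $j\geq0$. They take cup products to wedge products, and the Kummer class of a unit $u$ to $\dlog u$.
\end{proposition}

These properties determine $\HT$, which therefore commutes with pullbacks. Other conventions change $\HT$ by a sign; this has no effect on the image of $\HTlog_U$.

Suppose that $X$ is Stein. Then the Leray spectral sequence of $\mu$ gives isomorphisms $\HT:H^j(X,\so(j))\xrightarrow{\sim}\Omega^j(X)$, and the Hodge-Tate logarithm is by definition the composition
\[
\HTlog_U:\ H^i(X,U)\xrightarrow{\log}H^i(X,\so)\xrightarrow[\sim]{\HT}\Omega^i(X)(-i).
\]
We also obtain an additive map, functorial in $X$,
\[
\dHT:=\partial\circ\HT^{-1}:\ \Omega^i(X)\to H^{i+1}(X,\Q_p(i+1)).
\]

\subsection{The Bloch-Kato exponential}\label{BK}
The map $\Exp$ is defined by the following theorem.

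\begin{theorem}{\rm (\cite[Th.\,1.8]{CDN}, \cite[Th.\,1.3]{CN1}, \cite[Th.\,6.14]{CN2})}\label{CDN}
For $X$ smooth and Stein over $C$, there is a functorial exact sequence
\[
0\to\Omega^i(X)/\Ker d\xrightarrow{\Exp}H^{i+1}(X,\Q_p(i+1))\to
\big(H^{i+1}_{\rm HK}(X)\widehat{\otimes}\,{\bf B}^+_{\rm st}\big)^{N=0,\varphi=p^{i+1}}\to 0,
\]
whose last term vanishes if $H^{i+1}_{\rm dR}(X)=0$. There is also a map
\[
\dLog:H^{i+1}(X,\Q_p(i+1))\to\Omega^{i+1}(X)
\]
such that $\dLog\circ\Exp=d$.
\end{theorem}

We regard $\Exp$ as a map on $\Omega^i(X)$, and retain two consequences of the theorem:
\begin{enumerate}
\item[(E1)] $\Exp$ is additive, commutes with pullbacks, and has kernel $\Omega^i(X)^{d=0}$.
\item[(E2)] $\Exp$ is surjective for $X=\Aff^{i+1}_C$.
\end{enumerate}
These properties do not change if $\Exp$ is rescaled. The scale is fixed by the period map of Fontaine-Messing, through which $\Exp$ and $\dLog$ are defined. That map is normalized so as to respect products and symbols \cite[Sec.\,3.1, 3.2]{Ts}, which gives:
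\begin{enumerate}
\item[(E3)] $\dLog\{u_0,\dots,u_i\}=\pm\dlog u_0\wedge\cdots\wedge\dlog u_i$.
\end{enumerate}
This is also the normalization used in \cite[Sec.\,5.1.7]{EGN}. We need it only to evaluate one scalar; see Remark~\ref{scale}.

\section{Comparison of the boundary map with the exponential}
Fix $i\geq1$. In this section we prove the following result.

\begin{proposition}\label{comparison}
There is a sign $c=\pm1$ such that $\dHT(\omega)=\Exp(c\,\omega)$ for every smooth Stein space $X$ over $C$ and every $\omega\in\Omega^i(X)$.
\end{proposition}

\subsection{Differential forms on Stein spaces}
Let $x_0,\dots,x_i$ be the coordinates on $\Aff:=\Aff^{i+1}_C$, and let $\eta:=x_0\,dx_1\wedge\cdots\wedge dx_i$.

\begin{lemma}\label{universal}
Let $X$ be a smooth Stein space of pure dimension $n$. Every element of $\Omega^i(X)$ is a finite sum of forms $f^*\eta$, for morphisms $f:X\to\Aff$.
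\end{lemma}

\begin{proof}
For a finite set $G\subset\so(X)$, let $Z_G$ be the support of the coherent sheaf $\Omega^1_X/\sum_{g\in G}\so_X\,dg$. We first find $G$ such that $Z_G$ is empty.

Suppose that $Z_G$ is not empty, and choose a $C$-point on each of its irreducible components. An affinoid open meets only finitely many components \cite[Sec.\,2.2]{Con}, so these points form a discrete closed analytic subset $S$. Let $\mathscr{J}$ be its ideal. Since $H^1(X,\mathscr{J}^2)=0$, the map $\so(X)\to\prod_{s\in S}\so_{X,s}/\mathfrak{m}_s^2$ is surjective. Hence there are $n$ functions on $X$ whose differentials span the cotangent space at every point of $S$. Adding them to $G$ removes $S$ from $Z_G$, and so lowers the dimension of $Z_G$. After at most $n+1$ such steps, $Z_G$ is empty.

Now the finitely many forms $dg_1\wedge\cdots\wedge dg_i$, with $g_1,\dots,g_i\in G$, define a surjection of sheaves $\so_X^N\to\Omega^i_X$. Its kernel is coherent, so it is surjective on global sections. Thus every $i$-form is a finite sum of forms $g_0\,dg_1\wedge\cdots\wedge dg_i$ with $g_0\in\so(X)$. Such a form is the pullback of $\eta$ by $(g_0,\dots,g_i):X\to\Aff$.
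\end{proof}

\subsection{Proof of Proposition \ref{comparison}}
We proceed in three steps.

\smallskip
(i) {\em The form $\eta$.} By (E2), we have $\dHT(\eta)=\Exp(\xi)$ for some $\xi\in\Omega^i(\Aff)$. Since $d\eta=dx_0\wedge\cdots\wedge dx_i$, we can write $d\xi=h\,d\eta$ with $h\in\so(\Aff)$. Let $m:\Aff\to\Aff$ be the multiplication by $p$. We have $m^*\eta=p^{i+1}\eta$. As both $\dHT$ and $\Exp$ are additive and functorial,
\[
\Exp(m^*\xi)=m^*\dHT(\eta)=\dHT(p^{i+1}\eta)=\Exp(p^{i+1}\xi).
\]
By (E1), the form $m^*\xi-p^{i+1}\xi$ is closed. Its differential is $p^{i+1}\big(h(px)-h(x)\big)\,d\eta$, so $h(px)=h(x)$. Comparing Taylor coefficients, we see that $h$ is a constant $c\in C$. Then $\xi-c\eta$ is closed, and therefore
\[
\dHT(\eta)=\Exp(c\,\eta).
\]

\smallskip
(ii) {\em Arbitrary forms.} The connected components of $X$ are Stein, and the cohomology of $X$ is the product of their cohomologies. So we may assume that $X$ is connected, hence of pure dimension. Use Lemma~\ref{universal} to write $\omega=\sum_k f_k^*\eta$. Then
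\[
\dHT(\omega)=\sum_k f_k^*\dHT(\eta)=\sum_k f_k^*\Exp(c\,\eta)=\Exp(c\,\omega).
\]

\smallskip
(iii) {\em The constant.} Let $D\subset\Aff$ be the open unit polydisc. Put $u_j:=1+x_j\in U(D)$ and
\[
\omega_0:=\log(u_0)\,\dlog u_1\wedge\cdots\wedge\dlog u_i\in\Omega^i(D).
\]
Its differential $d\omega_0=\dlog u_0\wedge\cdots\wedge\dlog u_i$ is not zero. By Proposition~\ref{HT},
\[
\HT^{-1}(\omega_0)=\log(u_0)\cup\delta(u_1)\cup\cdots\cup\delta(u_i).
\]
The bottom row of \eqref{rows} is a sequence of $\Z_p$-modules, so $\partial$ commutes with the cup product by a class in $H^i(D,\Z_p(i))$. Together with \eqref{boundary}, this gives
\begin{equation}\label{symbol}
\dHT(\omega_0)=\partial(\log u_0)\cup\delta(u_1)\cup\cdots\cup\delta(u_i)=\{u_0,\dots,u_i\}.
\end{equation}
By Proposition~\ref{HT} again, the image of this symbol in $H^{i+1}(D,\so(i+1))\simeq\Omega^{i+1}(D)$ is $d\omega_0$. So the symbol is not zero, and $c\neq0$. Finally, (ii), \eqref{symbol} and (E3) give
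\[
c\,d\omega_0=\dLog\big(\Exp(c\,\omega_0)\big)=\dLog\{u_0,\dots,u_i\}=\pm\, d\omega_0.
\]
Hence $c=\pm1$.\qed

\section{The image of $\HTlog$}
We can now prove Theorem~\ref{main}, in the following form.

\begin{theorem}\label{criterion}
Let $X$ be a smooth Stein space over $C$ and let $i\geq1$. A form $\omega\in\Omega^i(X)(-i)$ belongs to $\im(\HTlog_U)$ if and only if $\Exp(\omega)$ belongs to $\im(\iota)$. In particular, the sequence \eqref{seq} is exact.
\end{theorem}

\begin{proof}
Let $x:=\HT^{-1}(\omega)\in H^i(X,\so)$. By Proposition~\ref{comparison}, $\Exp(\omega)=\pm\partial(x)$. So we must show that $x\in\log H^i(X,U)$ if and only if $\partial(x)\in\im(\iota)$.

If $x=\log a$, then $\partial(x)=\iota(\delta a)$ by \eqref{boundary}. Conversely, suppose that $\partial(x)=\iota(b)$. Then $b$ maps to zero in $H^{i+1}(X,\widetilde{U})$, so $b=\delta(a)$ for some $a\in H^i(X,U)$. By \eqref{boundary}, $\partial(x-\log a)=0$, so $x-\log a$ comes from $H^i(X,\widetilde{U})$. Since $\widetilde{U}\to\so$ factors through $\log:U\to\so$, we get $x\in\log H^i(X,U)$.

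We have shown that $\im(\HTlog_U)=\Exp^{-1}(\im\iota)$. This group contains the kernel of $\Exp$, which is $\Omega^i(X)^{d=0}(-i)$ by (E1), and $\Exp$ maps it onto $\im(\Exp)\cap\im(\iota)=\sI^i(X)$.
\end{proof}

The remarks below are not used in the proof. They show that it also covers the variants of the statement.

\begin{remark}[Other normalizations]\label{scale}
Property (E3) entered only in the last display of step (iii). Any map satisfying (E1) and (E2) thus satisfies $\dHT(\omega)=\Exp(c\,\omega)$ for a constant $c\in C^{\times}$. In particular its image, and with it the group $\sI^i(X)$, does not depend on the choice of the map. The sequence \eqref{seq} stays exact, with the same three terms, if the surjection is taken to be $\omega\mapsto\Exp(c\,\omega)$.
\end{remark}

\begin{remark}[Bosco's exponential]\label{bosco}
Let $\Exp'$ be the map of \cite[Th.\,7.7]{Bos23}, which is the one used in \cite[Sec.\,3.2]{EGN}. It satisfies (E1) and (E2), so $\dHT(\omega)=\Exp'(c'\omega)$ for a constant $c'$. We read off $c'$ from the form $\omega_0$ on $D$. By definition, $\Exp'\circ\pi$ is the boundary map of
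\[
0\to\Q_p\to\mathbb{B}_e\to\mathbb{B}_{\rm dR}/\mathbb{B}^+_{\rm dR}\to0,
\]
where $\pi$ is the projection to $\Omega^i(D)/\Ker d$ given by the Poincar\'e Lemma. The map $\tilde{u}\mapsto t^{-1}\log[\tilde{u}]$ sends the bottom row of \eqref{rows} to this sequence. Hence $\dHT(\omega_0)=\Exp'(\pi(y))$, where
\[
y:=t^{-1}\log(u_0)\cup\delta(u_1)\cup\cdots\cup\delta(u_i).
\]
The Poincar\'e Lemma is multiplicative. It takes $\delta(u)$ to $\pm\dlog u$, because $\nabla\log(u/[\tilde{u}])=\dlog u$ for a local system $\tilde{u}$ of $p$-power roots of $u$ (compare \cite{Bos21}). So $\pi(y)=\pm\omega_0$ and $c'=\pm1$. Therefore $\Exp'=\pm\Exp$, and Theorem~\ref{criterion} holds for $\Exp'$ as well.
\end{remark}

\begin{remark}[Solid modules]
In \cite[Th.\,4.1]{EGN}, the sequence \eqref{seq} is stated for solid $\Z_p$-modules. This refinement follows in the same way. The maps $\HT$, $\delta$, $\partial$ and $\Exp$ are morphisms of solid modules, and the sequence in Theorem~\ref{CDN} is exact in that category \cite[Th.\,7.7]{Bos23}. Its outer terms are Fr\'echet spaces, so its middle term is quasi-separated. Two morphisms to a quasi-separated condensed group are equal if they agree on points, so $\dHT=\pm\Exp$ as morphisms of solid modules. The proof of Theorem~\ref{criterion} is a diagram chase, and is valid in any abelian category.
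\end{remark}

\section{An example}
Step (iii) also recovers the counterexample to Heuer's question found in \cite[Sec.\,5.1.7]{EGN}. Let $D^n$ be the open unit polydisc of dimension $n$, let $1\leq i\leq n-1$, and define $\omega_0$ using the first $i+1$ coordinates. By \eqref{symbol}, the class $\Exp(\omega_0)=\pm\{u_0,\dots,u_i\}$ is integral. So $\omega_0$ lies in $\im(\HTlog_U)$, up to the Tate twist, although it is not closed. Hence $\sI^i(D^n)\neq0$. For $i=1$ we obtain a $v$-line bundle on $D^2$ whose Hodge-Tate logarithm is
\[
\log(1+x_0)\,\frac{dx_1}{1+x_1}.
\]

\end{document}
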